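\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gd}{\delta}
\newcommand{\gL}{\Lambda}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\mn}{\medskip\noindent}

\title{On the Regularity and Depth of a Random Monomial Ideal}
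\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be the quotient of a polynomial ring in $n$ variables, over any field, by the ideal generated by a $p$-random set of squarefree monomials of fixed degree $r$. We prove that with high probability
\[
\reg R\sim(1-1/r)\dim R\quad\text{and}\quad \depth R\sim r^{-1/(r-1)}\dim R
\]
whenever $n^{1-r}\ll p\le 1-n^{-o(1)}$. For $r\ge3$ and $p$ bounded away from $0$ we determine the regularity to within $1$. In particular, for $n$ outside a set of logarithmic density zero, almost every squarefree monomial ideal generated in degree $r\ge3$ has $\reg R=\lfloor(1-1/r)\dim R\rfloor$.
\end{abstract}

\section{Introduction}

Much work in combinatorial commutative algebra aims to read the homological invariants of a monomial ideal from the combinatorics of its generators (see e.g.\ the survey \cite{Ha}). For regularity and depth, which give the height and width of the Betti table, this has produced many bounds, and exact formulas for special classes. Here we ask what these invariants are for a \emph{typical} ideal.

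Fix $r\ge2$ and a field $\F$. For an $r$-uniform hypergraph $H$ on $[n]$, set
\[
R=R(H)=\F[x_1,\ldots,x_n]\big/\big(\textstyle\prod_{i\in e}x_i: e\in H\big).
\]
Write $\alpha(H)$ for the independence number of $H$, $\iota(H)$ for the least size of a maximal independent set, and $\nu(H)$ for the largest number of edges in an induced matching. The standard easy facts, recalled in Section~\ref{sec:basics}, are
\begin{equation}\label{easy}
\dim R=\alpha(H),\qquad \reg R\ge(r-1)\nu(H),\qquad \depth R\le \iota(H).
\end{equation}
We take $H$ to be random, each $r$-set being an edge with probability $p=p(n)$, independently. Thus $p=1/2$ gives a uniformly chosen squarefree monomial ideal generated in degree $r$.

Random monomial ideals were introduced by De Loera \emph{et al.}\ \cite{DPSSW} and by Erman and Yang \cite{EY}. With the degree fixed, work on regularity and depth has concentrated on $r=2$ and the two ends of the range of $p$. For $p=d/n$ with $d\le1$, where components are small, Banerjee and Yogeshwaran \cite{BY} found the limits of $\reg R/n$ and $\depth R/n$; they left open what happens for $d>1$. For $1-p=n^{-\gamma}$ with $1/k<\gamma<1/(k-1)$, where $\dim R$ is bounded, Dochtermann and Newman \cite{DN} showed that w.h.p.\footnote{With high probability, that is, with probability $1-o(1)$ as $n\to\infty$.} $\reg R=k$, and that $\depth R=k$ when $\F=\mathbb Q$. For other fields their bounds on the depth differ by a factor of about 2. They also proposed the problem of finding the regularity and projective dimension (equivalently, depth) in higher degree \cite[Sec.\ 6]{DN}.

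Our first result solves this problem asymptotically, for every $r$ and every field. Define $w$ and $a$ by
\begin{equation}\label{defa}
1-p=e^{-w},\qquad w\,a^{r-1}/r!=\log(n/a).
\end{equation}
Then $a$ is the first moment estimate for $\alpha(H)$. For example, $a\sim(r!\log_2n)^{1/(r-1)}$ if $p=1/2$, while if $p$ is small and the average degree $d$ is large, then $a$ is about $n\big(\frac{r\log d}{(r-1)d}\big)^{1/(r-1)}$.

\begin{thm}\label{T1}
For any $r\ge2$ and $\eps>0$ there is a $K$ such that if
\begin{equation}\label{range}
Kn^{1-r}\le p\le 1-n^{-1/K},
\end{equation}
then, for any field $\F$ (which may depend on $n$), w.h.p.
\[
\dim R=(1\pm\eps)a,\qquad \reg R=(1\pm\eps)(1-1/r)a,\qquad \depth R=(1\pm\eps)r^{-1/(r-1)}a.
\]
\end{thm}

\noindent
The statement about dimension is known (see \cite{BE,KS}) and is included for comparison. The proof shows that both inequalities in \eqref{easy} are asymptotically tight.

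Note that $1-1/r\ge r^{-1/(r-1)}$, with equality only for $r=2$. So the agreement of regularity and depth found in \cite{DN} is special to quadrics. For cubics their ratio is near $2/\sqrt3$, and this includes the range $1-p=n^{-\gamma}$ with $\gamma$ small and fixed.

The gap between the two constants also makes possible a far more precise statement, which is our main result. Let
\[
\mu_t=\tbinom nt(1-p)^{\binom tr},
\]
the expected number of independent $t$-sets.

\begin{thm}\label{T2}
For any $r\ge3$ and $c>0$ there is a $K$ such that if $c\le p\le1-n^{-1/K}$, then w.h.p., over all fields simultaneously,
\begin{equation}\label{twopoint}
\lfloor(1-1/r)\dim R\rfloor\le\reg R\le\lfloor(1-1/r)(\dim R+1)\rfloor.
\end{equation}
If in addition
\begin{equation}\label{generic}
|\log\mu_t|>wa^{r-3/2}\quad\text{for all integers }t\in[a/2,2a],
\end{equation}
then w.h.p.\ the first inequality in \eqref{twopoint} is an equality.
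\end{thm}

\noindent
Condition \eqref{generic} just keeps us away from the places where $\alpha(H)$ jumps, and it usually holds:

\begin{cor}\label{C1}
For fixed $r\ge3$ and $p\in(0,1)$ there is a set of integers of logarithmic density $1$ such that, as $n\to\infty$ in this set, w.h.p.\ $\reg R=\lfloor(1-1/r)\dim R\rfloor$ over every field.
\end{cor}

\noindent
This is false for $r=2$: when $p=1/2$, $\nu(H)$ exceeds $\alpha(H)/2$ by about $\frac12\log_2\log n$ (see \cite{Clark}).

Some things are left open. We do not treat $1-p=n^{-\gamma}$ unless $\gamma$ is small. For $p=dn^{1-r}$ we find the behavior of $\reg R/n$ and $\depth R/n$ for large $d$, but do not show that they converge for fixed $d$. Nor do we have an exact result for depth.

\begin{question}
For $r\ge3$ and $p=1/2$, is it true over every field that w.h.p.\ $\depth R=\iota(H)$?
\end{question}

\mn\textbf{\emph{Outline.}} Section~\ref{sec:main} translates the problem into topology and states the four lemmas on which the theorems rest. Section~\ref{sec:tools} collects tools. Section~\ref{sec:simple} proves the easiest of the four lemmas and derives Corollary~\ref{C1}. The main work is in Section~\ref{sec:depth} (depth) and Section~\ref{sec:reg} (regularity), which are independent of each other. Section~\ref{sec:exact} completes the proof of Theorem~\ref{T2}.

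\mn\textbf{\emph{Usage.}} We write $\log$ for $\ln$, and $x=(1\pm\eps)y$ for $|x-y|\le\eps y$. Throughout,
\[
\gL=\log(n/a)\quad\text{and}\quad L=r^{-1/(r-1)}a,\quad\text{so that}\quad \gL=\frac{wa^{r-1}}{r!}=\frac{wL^{r-1}}{(r-1)!}.
\]
Note that $a/2\le L\le(1-1/r)a$. We always assume \eqref{range}, with $K$ large in terms of whatever parameters have been fixed. This makes both $\gL$ and $a$ as large as we like, since $\gL e^{(r-1)\gL}=wn^{r-1}/r!\ge K/r!$ and $w\le K^{-1}\log n$. Accordingly, $o(\cdot)$ will refer to the limit $\min\{a,\gL\}\to\infty$, while ``w.h.p.'' and ``$\to$'' refer to $n\to\infty$ with $K$ fixed. We will use the fact that $a\gL\ge\log n\to\infty$. Implied constants depend only on $r$ unless we say otherwise.

\section{Main points for the proofs}\label{sec:main}

\subsection{Stanley--Reisner basics}\label{sec:basics}

Let $X$ be the simplicial complex of independent sets of $H$, and $X[W]$ its restriction to $W$. It is convenient to index homology by the \emph{size} of faces, so for a complex $Y$ we set
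\[
\Hh_k(Y)=\tilde H_{k-1}(Y;\F),\qquad \beta_k(Y)=\dim \Hh_k(Y).
\]
In particular $\beta_0(\{\varnothing\})=1$, and a complex with no faces at all has no homology. The ring $R$ is the Stanley--Reisner ring of $X$. So $\dim R=\alpha(H)$, and Hochster's formulas (see \cite[Ch.\ 5]{BH}) give
\begin{align}
\reg R&=\max\{k:\beta_k(X[W])\ne0\text{ for some }W\sub[n]\},\label{Hreg}\\
\depth R&=\min\{|S|+k: S\in X,\ \beta_k(\lk S)\ne0\}.\label{Hdepth}
\end{align}
The link of a maximal face is $\{\varnothing\}$, whence $\depth R\le\iota(H)$. We call $W$ \emph{$k$-minimal} if $\beta_k(X[W])\ne0$ and $\beta_k(X[W-v])=0$ for all $v\in W$.

A \emph{near-matching} on a set of $t$ vertices is a family of $\lceil t/r\rceil$ $r$-subsets covering it. Each edge of a near-matching has a vertex in no other edge. The next observation is a case of known bounds \cite{Katzman,KM}, and contains the middle assertion of \eqref{easy}.

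\begin{prop}\label{near}
If $H[W]$ is a near-matching on $W$, then $\reg R\ge\lfloor(1-1/r)|W|\rfloor$.
\end{prop}

\begin{proof}
Compute $\operatorname{Tor}(R,\F)$ from the Taylor resolution (see \cite[Sec.\ 7.1]{HH}). In multidegree $W$ the resulting complex has a basis indexed by the sets of edges with union $W$. There is just one such set, so $\operatorname{Tor}_i(R,\F)_W\ne0$ for $i=\lceil|W|/r\rceil$.
\end{proof}

\subsection{Structure of the proofs}

Half of the bounds in Theorem~\ref{T1} come from exhibiting suitable subhypergraphs. In the following lemmas $\eps>0$ is fixed.

\begin{lemma}\label{Leasy}
W.h.p.\ $\alpha(H)=(1\pm\eps)a$, $\ r\nu(H)\ge(1-\eps)a$, and $\iota(H)\le(1+\eps)L$.
\end{lemma}

\noindent
The other half are vanishing statements.

\begin{lemma}\label{Ldepth}
For any field, w.h.p.\ $\depth R\ge(1-\eps)L$.
\end{lemma}

\begin{lemma}\label{Lreg}
W.h.p., over all fields, $\reg R\le(1+\eps)(1-1/r)a$.
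\end{lemma}

\noindent
These three lemmas and \eqref{easy} give Theorem~\ref{T1}. For Theorem~\ref{T2} we need to know that homology near the top of the range lives on sets hardly larger than a maximum independent set.

\begin{lemma}\label{Llocal}
Let $r\ge3$ and $p\ge c$, with $c>0$ fixed. There is a $\gd=\gd(r,\eps)>0$ such that w.h.p.\ the following holds over all fields. If $k\ge(1-\gd)(1-1/r)a$ and $W$ is $k$-minimal, then $|W|\le(1+\eps)a$.
\end{lemma}

\noindent
Such a $W$ nearly attains the deterministic bound $k\le(1-1/r)|W|$. We will see (Corollary~\ref{count}) that this leaves so few possibilities for $H[W]$ that a first moment calculation can finish the job.

\section{Tools}\label{sec:tools}

\subsection{Deletion and link}

For a complex $Y$ and an element $v$ of its ground set, the exact sequence of the pair $(Y,Y-v)$ gives
\begin{equation}\label{dl}
\beta_k(Y)\le\beta_k(Y-v)+\beta_{k-1}(\lk v).
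\end{equation}
(For its use in bounding regularity see e.g.\ \cite{DHS}.) For disjoint $S,B\sub[n]$ set
\[
X(S,B)=\{\tau\sub B:S\cup\tau\in X\}.
\]
This is a complex on the ground set $B$ whose minimal non-faces have size at most $r$. The case $m=0$ of the next lemma is the familiar bound given by the Taylor resolution.

\begin{lemma}\label{taylor}
Let $Y$ be a complex on the ground set $B$ whose minimal non-faces have size at most $r$, and suppose $\beta_k(Y)\ne0$. If $g_1,\ldots,g_m$ are disjoint non-faces of $Y$, then
\[
\textstyle\sum_i(r-|g_i|)\le(r-1)|B|-rk.
\]
\end{lemma}

\begin{proof}
We use induction on $|B|$. If $Y$ has no non-faces, then $B=\varnothing$ and $k=m=0$. Otherwise we may discard any $g_i$ of size more than $r$, and may then assume $m\ge1$. Choose $v\in g_1$.

If $\beta_k(Y-v)\ne0$, apply induction to $Y-v$ and $g_2,\ldots,g_m$. The right side drops by $r-1$ and the left by at most $r-1$. If not, then $\beta_{k-1}(\lk v)\neq0$ by \eqref{dl}, and we apply induction to $\lk v$ and $g_1-v,g_2,\ldots,g_m$. Now both sides increase by $1$.
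\end{proof}

\begin{cor}\label{count}
Let $r\ge3$ and $D\ge1$. Each $t$-set $W$ carries a family of at most
\[
\exp[O(t\log t+D^2t^{r-2})]
\]
hypergraphs, each with $O(t+D^2t^{r-2})$ edges, with the following property. If $W$ is $k$-minimal over some field and $(r-1)t-rk\le D$, then $H[W]$ is in the family.
\end{cor}

\begin{proof}
Suppose $W$ is as described. We make two observations.

(a) \emph{There are at most $D$ vertex-disjoint pairs of distinct intersecting edges in $H[W]$.} Let $(f_j,g_j)$, $j\in[m]$, be such pairs and $T=\bigcup(f_j\cap g_j)$. Applying \eqref{dl} at each vertex of $T$, we find $S\sub T$ with $\beta_{k-|S|}(X(S,W\sm T))\ne0$. Put $c_j=|f_j\cap g_j|\in[1,r-1]$ and $s_j=|S\cap f_j\cap g_j|$. For this complex the right side in Lemma~\ref{taylor} is at most
\[
D+\textstyle\sum_j\big(s_j-(r-1)(c_j-s_j)\big).
\]
If $s_j<c_j$, the $j$th summand is at most $-1$. If $s_j=c_j$, the summand is $c_j$, but $f_j\sm g_j$ and $g_j\sm f_j$ are non-faces, and contribute $2c_j$ to the left side. So $0\le D-m$.

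(b) \emph{For $v\in W$, at most $D+1$ edges of $H[W]$ pairwise meet exactly in $v$.} Minimality and \eqref{dl} give $\beta_{k-1}(X(\{v\},W-v))\ne0$. Apply Lemma~\ref{taylor} to this complex, with the non-faces obtained by removing $v$ from the edges in question.

By (a) there is a set $Z$ of at most $2rD$ vertices such that the edges avoiding $Z$ form a matching. By (b), for each $v\in Z$ there are at most $(r-1)(D+1)$ other vertices that together meet all edges through $v$. So there is a set of $O(D^2)$ pairs such that the edges containing none of these pairs form a matching. There are $t^{O(D^2)}$ choices for the pairs, $O(D^2t^{r-2})$ $r$-sets containing one of them, and at most $t^t$ choices for the matching.
\end{proof}

\subsection{Certificates}

A \emph{certificate} is a pair $(U,\cF)$, where $U\sub[n]$ and $\cF$ is a nonempty family of independent subsets of $U$. Let $N(\cF)$ be the number of $r$-sets contained in at least one member of $\cF$. The \emph{slack} of the certificate is
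\[
|U|-r!\,N(\cF)/a^{r-1}.
\]

\begin{lemma}\label{cert}
For fixed $C,\eta>0$, w.h.p.\ every certificate with $|U|\le Ca$ and $|\cF|\le\eta\gL/C$ has slack at least $-\eta a$.
\end{lemma}

\begin{proof}
For $|U|=t\le Ca$ there are at most $(en/t)^t\le e^{t\gL+a}$ choices for $U$, and then at most $2^{\eta a\gL}$ choices for $\cF$. The members of a given $\cF$ are all independent with probability $e^{-wN(\cF)}$, which is less than $e^{-t\gL-\eta a\gL}$ if the slack is less than $-\eta a$. So the probability of failure is at most $(Ca+1)e^a(2/e)^{\eta a\gL}\to0$.
\end{proof}

\noindent
This is the only property of $H$ used in Section~\ref{sec:reg}. Taking $\cF=\{U\}$ and $|U|=\lceil(1+\eps)a\rceil$, we see that w.h.p.\ $\alpha(H)\le(1+\eps)a$.

\subsection{Concentration}

We use Talagrand's inequality in the following form \cite[Thm.\ 7.7.1]{AS}.

\begin{thm}\label{tal}
Let $Z$ be a function of independent random variables that changes by at most $1$ when one variable is changed. Suppose that whenever $Z\ge j$, there are at most $rj$ variables whose values already force $Z\ge j$. Then for $m,\eps>0$,
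\[
\Pr(Z\le(1-\eps)m)\Pr(Z\ge m)\le\exp[-\eps^2m/(4r)].
\]
\end{thm}

\section{Two simple points}\label{sec:simple}

\begin{proof}[Proof of Lemma~\ref{Leasy}]
We may assume $\eps$ is small, and may lose a constant factor in $\eps$. We have just seen the upper bound on $\alpha(H)$.

For $\nu(H)$ we combine a second moment with concentration, following Frieze \cite{Frieze}. (For graphs the bound is in \cite{Clark,CDKS}.) Let $m=\lfloor(1-\eps)a/r\rfloor$ and $t=rm$, and let $Z$ count induced matchings with $m$ edges. Consider two $m$-edge matchings $M,M'$ of $r$-sets, sharing $i$ vertices and $b$ edges. The probability that both are induced in $H$, divided by the product of the two individual probabilities, is either $0$ or
\[
e^{w\binom ir}\big((1-p)/p\big)^b\le e^{(1-\eps)i\gL}w^{-b}.
\]
Fix $M$ and choose $M'$ uniformly. The probability that they share $i$ vertices is at most $\binom ti(t/n)^i\le\binom tie^{-i\gL}$. Given the vertex set of $M'$, any $b$ specified edges of $M$ lie in $M'$ with probability at most
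\[
\prod_{j<b}\binom{r(m-j)-1}{r-1}^{-1}\le\prod_{j<b}(m-j)^{-(r-1)}\le(e/m)^{(r-1)b}.
\]
Since $wm^{r-1}=\Theta(\gL)$, summing over $i$ and $b$ gives
\[
\E Z^2/(\E Z)^2\le(1+e^{-\eps\gL})^t\big(1+(e/m)^{r-1}/w\big)^m\le e^{O(a/\gL)}.
\]
Thus $\Pr(\nu(H)\ge m)\ge e^{-O(a/\gL)}$.

If $a/\gL\to0$ we are done. Passing to a subsequence, we may therefore assume that $a/\gL$ is bounded away from $0$, so that $a\to\infty$. For each vertex $v$, take as one variable the set of edges whose largest vertex is $v$. Then Theorem~\ref{tal} applies to $\nu(H)$, and gives
\[
\Pr(\nu(H)\le(1-\eps)m)\le\exp[O(a/\gL)-\eps^2m/(4r)]\to0.
\]
The same argument for independent $t$-sets (where only $b=0$ occurs) gives the lower bound on $\alpha(H)$.

For $\iota(H)$, build a maximal independent set greedily, examining the vertices in order. When the current set has size $j$, the next vertex is accepted with conditional probability $\exp[-w\binom j{r-1}]$. Once $j\ge(1+\eps)L$, this is at most $e^{-(1+\eps/2)\gL}$. So the number of later acceptances is dominated by a binomial with mean $ae^{-\eps\gL/2}$, and is at least $\eps a$ with probability at most $(e^{1-\eps\gL/2}/\eps)^{\eps a}\to0$.
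\end{proof}

\begin{proof}[Proof that Theorem~\ref{T2} implies Corollary~\ref{C1}]
Here constants may depend on $p$. If \eqref{generic} fails at $n$, then $|\log\mu_t|=O(t^{r-3/2})$ for some $t=O((\log n)^{1/(r-1)})$. For a given $t$, the ratio $\mu_t/n^t$ is nondecreasing in $n\ge t$. So the values of $n$ associated with $t$ lie within a factor $\exp[O(t^{r-5/2})]$ of each other, and their reciprocals sum to $O(t^{r-5/2})$. Summing over $t$, the reciprocals of the exceptional $n\le x$ add up to $O\big((\log x)^{(r-3/2)/(r-1)}\big)$, which is negligible compared with $\log x$.
\end{proof}

\section{Proof of Lemma~\ref{Ldepth}}\label{sec:depth}

\emph{Preview.} We show that the expected Betti numbers in \eqref{Hdepth} decay exponentially as vertices are added. A new vertex kills the homology carried by its link, so we need the link to carry a reasonable fraction of the whole. To see this we first impose slightly more constraints than the link does. Up to errors that can be handled inductively, the homology is generated by subcomplexes each violating only $O(1)$ of these constraints. We then discard constraints at random to recover the true link.

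Killing homology one random step at a time goes back at least to \cite{HKP}. Choosing witnesses in the denser of two coupled structures and then thinning is the ``coupling down'' of \cite{BK}.

\subsection{A family of complexes closed under links}

For an integer $j\ge0$, let $f_j(m)$, $m\in[0,\infty)$, be the piecewise linear function agreeing with $\binom mj$ at the integers. For $j<0$ set $f_j=0$. Each $f_j$ is nondecreasing and convex, $f_j(m)\le(m+1)^j/j!$ for $j\ge0$, and
\begin{equation}\label{vander}
f_j(m+u)=\textstyle\sum_i\binom uif_{j-i}(m)\qquad(u=0,1,2,\ldots).
\end{equation}

Give each $g\sub[N]$ with $1\le|g|\le r$ an independent exponential variable $\xi_g$ of mean $1$. Say $g$ is \emph{banned at time} $m$ if $\xi_g\le wf_{r-|g|}(m)$. Let $X_{N,m}$ be the complex of subsets of $[N]$ containing no set banned at time $m$. Then $X_{n,0}$ is distributed as $X$. Put
\[
b(k,N,m)=\E\,\beta_k(X_{N,m}),
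\]
with $b=0$ if $k$ or $N$ is negative.

For $U\sub[N]$, let $X_{N,m}/U$ be the complex of those $\tau\sub[N]\sm U$ for which every subset of $U\cup\tau$ banned at time $m$ lies in $U$. This is the link of $U$ when $U$ is a face. By \eqref{vander},
\begin{equation}\label{linklaw}
\text{$X_{N,m}/U$ is distributed as $X_{N-|U|,\,m+|U|}$, and is independent of $(\xi_g:g\sub U)$.}
\end{equation}

Fix $\gd=\eps/2$ (we may assume $\eps<1$) and $\ell=\lceil2/\gd\rceil$. For the rest of this section, constants may depend on $\gd$. Call $(k,m)$ \emph{admissible} if $k,m\ge0$ and
\[
m+(1+\gd)k\le(1-\gd)L.
\]
We will show that, with $\lambda=e^{-(1-\gd/3)\gL}$ and some $\Gamma=e^{O(\gL)}$, $\Gamma\ge1$,
\begin{equation}\label{decay}
b(k,N,m)\le\Gamma^ke^{-\lambda N}\quad\text{for all admissible $(k,m)$ and $N\le n$.}
\end{equation}
This is enough. Indeed, if $m+k\le(1-\eps)L$ then $(k,m)$ is admissible, so by \eqref{Hdepth} and \eqref{linklaw},
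\[
\Pr(\depth R\le(1-\eps)L)\le\sum_{m+k\le(1-\eps)L}\tbinom nm\,b(k,n-m,m)\le\exp[O(a\gL)-\lambda n/2].
\]
Since $\lambda n=ae^{\gd\gL/3}$, the last bound is at most $e^{-a\gL}$.

\subsection{Adding a vertex}

Fix an admissible $(k,m)$ and $N<n$, and write $Y=X_{N,m}\supseteq Y'=X_{N,m+1}$. By \eqref{vander} with $u=1$, the complex $X_{N+1,m}$ has the following description in law. With probability
\[
\rho=\exp[-wf_{r-1}(m)]\ge e^{-(1-\gd/2)\gL},
\]
independently of $(Y,Y')$, it is $Y$ with a cone attached along $Y'$; otherwise it is $Y$. Let $J$ be the rank of the map $\Hh_k(Y')\to\Hh_k(Y)$. The exact sequence for attaching a cone gives
\begin{equation}\label{cone}
b(k,N+1,m)\le b(k,N,m)-\rho\,\E J+b(k-1,N,m+1).
\end{equation}

To bound $\E J$ from below, let $m'=m+1+\gd$, and let $\cD$ be the family of sets banned at time $m'$ but not at time $m$. These have size at most $r-1$. Call $U$ \emph{closed} if it is a face of $Y$ and a (possibly empty) union of members of $\cD$. For $\sigma\in Y$, let $\cl(\sigma)$ be the union of the members of $\cD$ contained in $\sigma$. For closed $U$, the faces with $\cl(\sigma)=U$ are exactly the sets $U\cup\tau$ with
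\[
\tau\in Y_U:=X_{N,m'}/U.
\]
Let $Y_{\le U}$ and $Y_{<U}$ be the subcomplexes of $Y$ defined by $\cl(\sigma)\sub U$ and $\cl(\sigma)\subsetneq U$. Finally, let $G\sub\Hh_k(Y)$ be the span of the images of the spaces $\Hh_k(Y_{\le U})$ for closed $U$ with $|U|\le\ell$.

\begin{prop}\label{gen}
With all sums over closed sets,
\[
\beta_k(Y)-\dim G\le\sum_{|U|>\ell}\beta_{k-|U|}(Y_U)+\sum_{|U|\le\ell}\ \sum_{U'\subsetneq U}\beta_{k-1-|U'|}(Y_{U'}).
\]
\end{prop}

\begin{proof}
List the closed sets in order of size. Let $F_i$ be the subcomplex of faces $\sigma$ for which $\cl(\sigma)$ is among the first $i$, and let $V_i$ be the image of $\Hh_k(F_i)$ in $\Hh_k(Y)$. Then
\[
\beta_k(Y)-\dim G=\textstyle\sum_i\dim\big((G+V_i)/(G+V_{i-1})\big).
\]
If $U$ is the $i$th closed set, then $V_i/V_{i-1}$ is a quotient of $\Hh_k(F_i)/\operatorname{im}\Hh_k(F_{i-1})$, which embeds in
\[
\Hh_k(F_i,F_{i-1})=\Hh_k(Y_{\le U},Y_{<U})\cong\Hh_{k-|U|}(Y_U).
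\]
So the $i$th term is at most $\beta_{k-|U|}(Y_U)$.

When $|U|\le\ell$ we may also factor out the image of $\Hh_k(Y_{\le U})$. What remains of $\Hh_k(Y_{\le U},Y_{<U})$ then embeds in $\Hh_{k-1}(Y_{<U})$. Filtering $Y_{<U}$ in the same way shows that $\beta_{k-1}(Y_{<U})\le\sum_{U'\subsetneq U}\beta_{k-1-|U'|}(Y_{U'})$.
\end{proof}

Now condition on $\cD$ and on the sets banned at time $m$. This determines $Y$ and $G$. For $g\in\cD$, with $f=f_{r-|g|}$, put
\[
x=w(f(m+1)-f(m)),\qquad y=w(f(m')-f(m+1)).
\]
Then $x\le wa^{r-2}=o(\gL)$ by \eqref{vander}, and $y\ge\gd x$ by convexity. The members of $\cD$ remain independent under the conditioning, and $g$ is \emph{not} banned at time $m+1$ with probability
\[
\frac{e^{-x}(1-e^{-y})}{1-e^{-x-y}}\ge\frac{e^{-x}y}{x+y}\ge e^{-o(\gL)}.
\]
A closed $U$ of size at most $\ell$ contains at most $2^\ell$ members of $\cD$. If none of these is banned at time $m+1$, then $Y_{\le U}\sub Y'$. Choose a basis of $G$ in which each vector comes from a single $\Hh_k(Y_{\le U})$ with $|U|\le\ell$. Each basis vector then lies in the image of $\Hh_k(Y')$ with conditional probability at least some $\zeta=e^{-o(\gL)}$, and so
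\begin{equation}\label{thin}
\E J\ge\zeta\,\E\dim G.
\end{equation}

It remains to count closed sets. Given only the sets banned at time $m$, the expectation of $|\cD|$ is at most
\[
\sum_{i=1}^{r-1}n^iw\big(f_{r-i}(m+2)-f_{r-i}(m)\big)\le\sum_{i=1}^{r-1}2wn^ia^{r-1-i}\le2rwn^{r-1}.
\]
Set $\Delta=4rwn^{r-1}+1=e^{O(\gL)}$. The event $\cE=\{|\cD|\le\Delta-1\}$ has probability at least $1/2$ given $Y$. A closed set of size $u$ is a union of at most $u$ members of $\cD$. So on $\cE$ there are at most $\Delta^\ell$ closed sets of size at most $\ell$. Also, since sets belong to $\cD$ independently, the expected number of closed sets of size $u$ is at most $(1+\E|\cD|)^u\le\Delta^u$.

Whether $U$ is closed depends only on $(\xi_g:g\sub U)$. Thus multiplying the inequality of Proposition~\ref{gen} by the indicator of $\cE$ and using \eqref{linklaw} gives
\[
\E\dim G\ge\tfrac12b(k,N,m)-\Sigma,
\]
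where
\[
\Sigma=\sum_{u>\ell}\Delta^u\,b(k-u,N-u,m'+u)+\Delta^{2\ell}\sum_{0\le u<\ell}b(k-1-u,N-u,m'+u).
\]
Combining this with \eqref{cone} and \eqref{thin}, and noting that $4\lambda\le\rho\zeta\le1$, we have
\begin{equation}\label{rec}
b(k,N+1,m)\le(1-2\lambda)\,b(k,N,m)+b(k-1,N,m+1)+\Sigma.
\end{equation}

\begin{proof}[Proof of \eqref{decay}]
Take $\Gamma=50\Delta^{2\ell}/\lambda$ and use induction on $N$. The case $N=0$ holds because $X_{0,m}=\{\varnothing\}$.

Each term on the right of \eqref{rec} either vanishes or has admissible parameters. For the first sum in $\Sigma$ this is because $m+(1+\gd)k$ changes by $1+\gd-\gd u\le0$; in the second sum the change is $-\gd u$. So by induction the right side of \eqref{rec}, divided by $\Gamma^ke^{-\lambda N}$, is at most
\[
1-2\lambda+\frac1\Gamma+\sum_{u\ge1}\Big(\frac{e\Delta}\Gamma\Big)^u+\frac{\Delta^{2\ell}}\Gamma\sum_{u\ge0}\Big(\frac e\Gamma\Big)^u\le1-\lambda\le e^{-\lambda}.\qedhere
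\]
\end{proof}

\section{Proofs of Lemmas~\ref{Lreg} and \ref{Llocal}}\label{sec:reg}

Fix $\theta\in(0,1)$ and set $C=3+7/\theta$. In this section constants may depend on $r$ and $\theta$. We let $\gd>0$ be small in terms of these and $\eps$, and put $s=\lfloor\gd^2a\rfloor$. We assume the conclusion of Lemma~\ref{cert} for this $C$ and $\eta=\gd$; in particular $\alpha(H)\le2a$. The rest of the argument is deterministic and valid over any field.

Suppose that
\begin{equation}\label{setup}
\beta_k(X[W])\ne0\quad\text{and}\quad k\ge(1+\theta)L,
\end{equation}
and set $\kappa=k/(1-1/r)$. Note that $a/2\le k\le2a$.

\mn\emph{Preview.} Independent sets of size beyond $L$ cannot wander far, and this confines the homology to $O(a)$ vertices. (This is an overlap argument of the kind used in \cite{GS,RV}. Strongly connected supports were used to bound homology of random complexes in \cite{Kahle,DN}.) Within that set we produce a certificate in which a typical vertex lies in about $\binom\kappa{r-1}$ of the covered $r$-sets, and Lemma~\ref{cert} then forces $\kappa\le(1+O(\gd))a$. The count resembles the lower bounds on face numbers in \cite{Nevo,GKN}, but we must cover the faces by boundedly many independent sets. Lemma~\ref{Llocal} comes from examining the case of near equality.

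\subsection{Live pairs}

Join two faces of $X[W]$ of size $k$ if they share $k-1$ vertices, and call the components of the resulting graph \emph{clusters}. The $k$-faces containing a given $(k-1)$-set all lie in one cluster, as do the $k$-subsets of a given face of size $k+1$.

For disjoint $S,B\sub W$, consider the three-term chain complex spanned by the faces $\sigma$ of sizes $k+1$, $k$ and $k-1$ with $S\sub\sigma\sub S\cup B$, where boundary terms not containing $S$ are dropped. Its middle homology is $\Hh_{k-|S|}(X(S,B))$. By the preceding remark this is a direct sum of parts indexed by the clusters.

Fix a cluster $\cC$ whose part is nonzero for $(S,B)=(\varnothing,W)$. Call $(S,B)$ \emph{live} if its $\cC$-part is nonzero. Then:
\begin{itemize}
\item[(L1)] If $(S,B)$ is live, then $S\sub\sigma\sub S\cup B$ for some $\sigma\in\cC$, and $k-|S|\le(1-1/r)|B|$.
\item[(L2)] If $(S,B)$ is live and $v\in B$, then $(S,B-v)$ or $(S+v,B-v)$ is live.
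\end{itemize}
The inequality in (L1) is Lemma~\ref{taylor}. For (L2), the chain complexes for these two pairs are a subcomplex and the corresponding quotient of the one for $(S,B)$, compatibly with the splitting by clusters.

To \emph{branch} on $T\sub B$ is to apply (L2) to the vertices of $T$ in turn. This ends at a live pair $(S\cup A,B\sm T)$ with $A\sub T$.

An $s$-set $A\sub B$ is a \emph{block} of the live pair $(S,B)$ if $(S\cup A,B')$ is live for some $B'\sub B\sm A$. We fix one such pair and call it the \emph{child} of $(S,B)$ at $A$. If branching on $T$ moves at least $s$ vertices into $S$, then the first $s$ of them form a block contained in $T$.

\subsection{Confinement}

Let $(U,\cF)$ be a certificate such that $U\sub W$ contains a member of $\cC$, and let $1\le j\le s$. Suppose some member of $\cC$ has at least $j$ vertices outside $U$. Since $\cC$ is connected, some $\sigma\in\cC$ has exactly $j$ vertices outside $U$. By a \emph{$j$-step} we mean passing to $(U\cup\sigma,\cF\cup\{\sigma\})$. This increases $|U|$ by $j$ and $N(\cF)$ by at least $j\binom{k-j}{r-1}$. Since
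\[
\frac{r!}{a^{r-1}}\binom{k-j}{r-1}\ge\Big(\frac{k-s-r}L\Big)^{r-1}\ge1+\theta/2,
\]
we find that
\begin{equation}\label{step}
\text{a $j$-step reduces the slack by at least $\theta j/2$.}
\end{equation}

Start from $(\sigma,\{\sigma\})$ for some $\sigma\in\cC$, which has slack at most $2a$, and take $s$-steps for as long as possible. After $\lceil7a/(\theta s)\rceil$ steps we would have $|U|\le Ca$, boundedly many members, and slack less than $-a$, contrary to Lemma~\ref{cert}. So the process stops earlier, at a set $U_0$ of size at most $Ca$, and every member of $\cC$ has fewer than $s$ vertices outside $U_0$. Branching from $(\varnothing,W)$ on $W\sm U_0$ gives a live pair $(S_0,U_0)$, and (L1) says $|S_0|<s$.

From now on, $(S,B)$ is a live pair with $B\sub U_0$ for which $|S|+\gd|B|$ is as small as possible. Comparison with $(S_0,U_0)$ gives $|S|=O(\gd)a$, and then (L1) gives $a/3\le|B|\le Ca$.

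\subsection{A tree of blocks}

By the choice of $(S,B)$, branching on any $T\sub B$ moves at least $\gd|T|$ vertices into $S$. So every subset of $B$ of size at least $\gd a$ contains a block of $(S,B)$. We may therefore choose disjoint blocks of $(S,B)$ whose union $B_1$ satisfies
\[
|B_1|\ge|B|-\gd a.
\]

Let $h$ be the largest multiple of $s$ with $(1-1/r)h\le k-|S|-rs$. Then $h=\kappa-O(\gd)a$, and in particular $h\ge k$. We claim:
\begin{equation}\label{room}
\begin{array}{c}
\text{if $(S',B')$ is live, $|S'|\le|S|+(r-1)s$, $Q\sub B'$ and $|Q|\le h$,}\\
\text{then $(S',B')$ has a block disjoint from $Q$.}
\end{array}
\end{equation}
Indeed, branching on $B'\sm Q$ gives a live pair $(S'\cup A,Q)$, and by (L1) we have $|A|\ge k-|S'|-(1-1/r)h\ge s$.

We now build a tree of live pairs. The pairs at level 1 are the children of $(S,B)$ at the blocks just chosen. To each pair $(S',B')$ at a level between $1$ and $r-1$ we attach a set $Q\sub B'$ of size exactly $h$, as follows.
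\begin{itemize}
\item At a level less than $r-1$, use \eqref{room} to choose $h/s$ disjoint blocks of $(S',B')$, and let $Q$ be their union. The children at these blocks go in the next level.
\item At level $r-1$, choose $\sigma\in\cC$ with $S'\sub\sigma\sub S'\cup B'$. Start with $Q=\sigma\sm S'$ and use \eqref{room} to add disjoint blocks until $|Q|=h$, taking only part of the last block if necessary.
\end{itemize}

Let $\cT$ be the set of sequences $(v_1,\ldots,v_r)$ such that $v_1\in B_1$ and
\[
v_{j+1}\in Q(v_1,\ldots,v_j)\qquad(1\le j<r).
\]
Here $Q(v_1,\ldots,v_j)$ is the set attached to the pair at level $j$ reached by following the blocks that contain $v_1,\ldots,v_j$. The entries of such a sequence are distinct vertices of $B$, and
\[
|\cT|=|B_1|h^{r-1}.
\]
By (L1), the $r-1$ blocks leading to a pair at level $r-1$, together with any one of the pieces making up its set $Q$, form an independent set. Let $\cF$ be the family of these subsets of $B$. Its size is bounded in terms of $r$, $\theta$ and $\gd$, and each sequence in $\cT$ lies in one of its members.

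Let $\cT^*$ be the set of all reorderings of sequences in $\cT$. Lemma~\ref{cert}, applied to $(B,\cF)$, gives
\begin{equation}\label{tuples}
(|B|-\gd a)h^{r-1}\le|\cT|\le|\cT^*|\le r!\,N(\cF)\le(|B|+\gd a)a^{r-1}.
\end{equation}
Thus $h\le(1+O(\gd))a$, and
\begin{equation}\label{kappa}
\kappa\le(1+O(\gd))a.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{Lreg}]
We may assume $\eps<1$; take $\theta=\eps$. If the bound in the lemma fails, then \eqref{Hreg} gives $W$ and $k$ satisfying \eqref{setup} with $\kappa>(1+\eps)a$. For small $\gd$ this contradicts \eqref{kappa}.
\end{proof}

\subsection{Near equality}

\begin{proof}[Proof of Lemma~\ref{Llocal}]
Since $r\ge3$, we can fix $\theta=\theta(r)>0$ with $(1-1/r)a\ge(1+2\theta)L$. So for small $\gd$, any $k$ and $W$ as in the lemma satisfy \eqref{setup}, with $\kappa\ge(1-\gd)a$. Now $h=(1\pm O(\gd))a$, and \eqref{tuples} gives $|\cT|\ge(1-O(\gd))|\cT^*|$.

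Let $(v_1,\ldots,v_r)$ be uniform in $\cT$. It follows that
\begin{equation}\label{sym}
\text{each fixed reordering of $(v_1,\ldots,v_r)$ is within total variation $O(\gd)$ of uniform on $\cT$.}
\end{equation}
We will use this symmetry to find a set of about $a$ vertices almost all of whose $r$-subsets are covered by $\cF$.

Put $u=(v_1,\ldots,v_{r-1})$, and set $Q(v)=\varnothing$ for $v\notin B_1$. Applying \eqref{sym} to reorderings that begin with $(v_i,v_j)$ shows that
\begin{equation}\label{inQ}
\Pr(v_j\notin Q(v_i))=O(\gd)\qquad(i\ne j).
\end{equation}
Given $u$, the vertex $v_r$ is uniform in $Q(u)$. Moreover $u$ determines both $v_1$ and $v_2$, since $r\ge3$. So \eqref{inQ} gives $\E|Q(u)\sm Q(v_i)|=O(\gd)a$ for $i=1,2$. As $|Q(v_i)|\le h=|Q(u)|$, we conclude that
\begin{equation}\label{close}
\E|Q(u)\triangle Q(v_1)|=O(\gd)a\quad\text{and}\quad\E|Q(v_1)\triangle Q(v_2)|=O(\gd)a.
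\end{equation}

For $v\in B_1$, let $\phi(v)$ be the fraction of the $h^{r-1}$ sequences of $\cT$ beginning with $v$ that have a later entry outside $Q(v)$. For other $v$ set $\phi(v)=1$. Then $\E\phi(v_1)=O(\gd)$ by \eqref{inQ}, and hence $\E\phi(v_2)=O(\gd)$ by \eqref{sym}.

For any $v\in Q(v_1)$, the number of sequences of $\cT$ that begin with $v$ and lie entirely in $Q(v_1)$ is at least
\[
(1-\phi(v))h^{r-1}-r|Q(v)\sm Q(v_1)|h^{r-2}.
\]
Given $v_1$, the vertex $v_2$ is uniform in $Q(v_1)$. So summing over $v$ and using \eqref{close} gives
\[
\E|\cT\cap Q(v_1)^r|\ge(1-O(\gd))a^r.
\]
Replacing $Q(v_1)$ by $Q(u)$ loses at most $rh^{r-1}|Q(v_1)\sm Q(u)|$ sequences. By \eqref{close} again, we can therefore fix a $u$ with
\[
|\cT\cap Q(u)^r|\ge(1-O(\gd))a^r.
\]

Let $(S',B')$ be the pair to which $Q(u)$ is attached, and put $U=Q(u)\cup S'$. By construction $U$ contains a member of $\cC$, and $|U|\le(1+O(\gd))a$. The certificate $(U,\{F\cap U:F\in\cF\})$ has slack at most $O(\gd)a$.

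From this certificate take $1$-steps for as long as possible. Since $p\ge c$ and $r\ge3$, we have $\gL\ge ca^2/r!$, so Lemma~\ref{cert} now applies to families with $O(a)$ members. With \eqref{step}, it shows that the process stops after $O(\gd)a$ steps. At that point every member of $\cC$ lies in a set of size $(1+O(\gd))a$.

Finally, the members of $\cC$ cover $W$. For if $v\in W$ lay in none of them, then (L1) and (L2) would make $(\varnothing,W-v)$ live, contradicting $k$-minimality. So $|W|\le(1+O(\gd))a\le(1+\eps)a$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{sec:exact}

Now $r\ge3$ and $w\ge p\ge c$, and constants may depend on $r$ and $c$. Since $\gL=wa^{r-1}/r!$ and $a\gL\to\infty$, we have $wa\to\infty$. Set $\omega=wa^{r-3/2}$.

Let $t_0$ be the largest $t$ with $\mu_t\ge e^{-wa/(2r)}$, and $t_1\ge t_0$ the largest $t$ with $\mu_t\ge e^{-\omega}$. Markov's inequality gives $\alpha(H)\le t_0$ w.h.p. We have
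\[
\frac{\log\mu_t}t=\frac1t\log\binom nt-\frac wr\binom{t-1}{r-1},
\]
and both terms on the right are nonincreasing in $t\ge1$. For $t=\Theta(a)$ the right side is $\gL(1-(t/a)^{r-1}+o(1))$. Hence $t_0$ and $t_1$ are both $(1+o(1))a$. The same formula shows that if $t=(1+o(1))a$ and $\mu_t\ge e^{-\omega}$, then
\begin{equation}\label{smaller}
\frac{\log\mu_i}i\ge-\frac\omega t+\frac wr\binom{t-2}{r-2}=\Omega(wa^{r-2})\qquad(1\le i<t).
\end{equation}

\begin{prop}\label{second}
Suppose $t=(1+o(1))a$ and $\mu_t\ge e^{-\omega}$. Let $Z$ be either the number of independent $t$-sets or the number of $t$-sets inducing near-matchings. If $\E Z\to\infty$, then w.h.p.\ $Z>0$.
\end{prop}

\begin{proof}
Let $A_W$ be the event that $W$ is counted by $Z$, and suppose $|W\cap W'|=i$. On $A_W$ the hypergraph $H[W\cap W']$ has at most $i$ edges, since each edge of a near-matching has a vertex in no other edge. Any particular hypergraph of this kind occurs with probability at least $c^ie^{-w\binom ir}$. Conditioning on it, we get
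\[
\Pr(A_W\cap A_{W'})\le\Pr(A_W)\Pr(A_{W'})\,c^{-i}e^{w\binom ir}.
\]
For a given $W$, the fraction of $W'$ with $|W\cap W'|=i$ is at most $t^{2i}/\binom ni$. Thus
\[
\frac{\E Z^2}{(\E Z)^2}\le1+\frac1{\E Z}+\sum_{i=1}^{t-1}\frac{(t^2/c)^i}{\mu_i}.
\]
By \eqref{smaller} the sum is at most $\sum_{i\ge1}e^{-\Omega(iwa)}\to0$, and Chebyshev's inequality applies.
\end{proof}

There are at least $\lfloor t/r\rfloor!$ near-matchings on a $t$-set. So for $t=t_0$ the expected number of induced near-matchings is at least
\[
\mu_t\lfloor t/r\rfloor!\,(ce^w)^{\lceil t/r\rceil}\ge e^{wa/(3r)}\to\infty.
\]
Propositions~\ref{second} and \ref{near} now give, w.h.p.,
\[
\reg R\ge\lfloor(1-1/r)t_0\rfloor\ge\lfloor(1-1/r)\alpha(H)\rfloor,
\]
which is the lower bound in \eqref{twopoint}.

Next, \eqref{smaller} gives $\mu_{t_1-1}\to\infty$, so by Proposition~\ref{second} we have $\alpha(H)\ge t_1-1$ w.h.p. If \eqref{generic} holds, then $\mu_{t_1}>e^\omega\to\infty$, and $\alpha(H)\ge t_1$ w.h.p. The remaining assertions of the theorem will therefore follow from:
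\begin{equation}\label{final}
\text{w.h.p., over all fields,}\quad\reg R\le(1-1/r)t_1.
\end{equation}

\begin{proof}[Proof of \eqref{final}]
Fix $\eps>0$, small in terms of $r$ and $c$, and assume the conclusion of Lemma~\ref{Llocal}. If the inequality in \eqref{final} fails over some field, then there is a $k$-minimal $W$ with $k>(1-1/r)t_1$. Write $t=|W|=t_1+x$. Lemma~\ref{taylor} gives $x\ge1$, and Lemma~\ref{Llocal} gives $x\le2\eps a$. Also $(r-1)t-rk<(r-1)x$. So $H[W]$ belongs to the family of Corollary~\ref{count} with $D=(r-1)x$.

A given hypergraph on $W$ with $j$ edges occurs with probability at most $\exp[-w(\binom tr-j)]$. As $w\ge c$, the probability that some $t$-set induces a member of its family is at most
\begin{equation}\label{union}
\mu_t\exp\big[O(wa\log a+wx^2a^{r-2})\big].
\end{equation}
For $j\ge t_1$ we have
\[
\mu_{j+1}/\mu_j\le n\exp\big[-w\tbinom j{r-1}\big]\le ae^{\gL-(r-o(1))\gL}\le e^{-\gL},
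\]
so $\mu_t\le e^{-\omega-(x-1)\gL}$. On the other hand $x^2\le1+2x(x-1)$, so the exponent in \eqref{union} is
\[
O(wa\log a+wa^{r-2})+O(\eps)(x-1)\gL=o(\omega)+O(\eps)(x-1)\gL.
\]
For small $\eps$, then, \eqref{union} is at most $e^{-\omega/2-(x-1)\gL/2}$. The sum of this over $x\ge1$ tends to $0$.
\end{proof}

\end{document}
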